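\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{\bfseries All-Branch Validation of Reduced-Order Nonlinear Mechanical Models with Dynamic Readout: Sharp Error Laws and Order Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduced models of nonlinear structures are commonly checked against full-order simulations at sampled frequencies, with one response per frequency. We determine their error over a continuous band and over all responses having the drive period, when damping, cubic force, and load share a small scale $\delta$. The readout channels may be nonlinear. The output error of a Galerkin model that retains the in-band modes is generically of exact order $\delta$ below the bistability threshold, $\delta^{5/6}$ at the threshold, and $\delta^{1/2}$ above it. The last rate is caused by displaced jump frequencies, and its constant is found without a nonlinear full-order solution. Two scalar conditions per bistable resonance are necessary and sufficient to restore order $\delta$. For a modal basis of a uniform chain, they hold exactly when mode $3m$ accompanies each bistable mode $m$. For the ten-mass chain, the lowest two to five modes all give order $\delta^{1/2}$, whereas modes $\{1,2,3,6\}$ give $O(\delta)$. An explicit correction gives $O(\delta)$ with two coordinates. Frequency grids that resolve the resonance peaks can miss the leading error entirely. We also give a two-sided residual bound for finite $\delta$ that remains valid through folds.
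\end{abstract}

\section{Introduction}

Lightly damped lattices with hardening springs have bent resonance curves, and several periodic responses can coexist at one drive frequency \cite{NM}. A reduced-order model (ROM) may then reproduce each branch closely and still end a branch at the wrong frequency. Between the true and predicted endpoints, neither the amplitude error nor the phase error is small.

Mahmood and Hasan \cite{MH} recently separated source error, readout error, and distortion of a normalized two-mode state for a ten-mass cubic chain. They select the model order by comparison with full-order responses, integrated from rest on a frequency grid. None of their modal models is accepted at the strongest forcing, where refining the grid raises the two-mode source error from $0.109$ to $0.204$. Their study leaves open other response branches, grid-independent accuracy, and an error certificate. Its error decomposition is restricted to linear readout.

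Invariant-manifold methods give systematic corrections to backbone and forced-response curves \cite{Touze,BH,BuzaH}. For linear projection, Buza, Jain, and Haller \cite{BJH} select modes by the curvature of a spectral submanifold. That curvature is generated by quadratic forces and vanishes for cubic springs. Chelidze and Stein \cite{CS} enrich modal bases with resolvent-type directions, using a diagnostic that does not bound the forced-response error. The excitation of mode $3m$ by mode $m$ in a cubic chain is known from the theory of $q$-breathers \cite{FIK}.

Rigorous error estimates usually concern a single response or branch. Examples are Urabe's bound \cite{Urabe,WK}, the approximation theory of limit points \cite{BRR}, and validated continuation \cite{BrH}. We use the classical Lyapunov--Schmidt reduction and the incremental-gain arguments of circle-criterion and describing-function theory \cite{Zames,BCMS}.

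Our aim is the error of the whole response set over a band. We derive its sharp rates and leading constant, characterize the trial spaces that avoid the slow rate, and construct a smaller corrected model that also avoids it. To our knowledge, these results are new. The work is analytical, and the quoted numbers are evaluations of formulas unless attributed to \cite{MH}.

Section~\ref{sec:frame} defines the models and metrics. Section~\ref{sec:resp} locates all periodic responses. Section~\ref{sec:results} gives the error laws, the order selection, the corrected model, and the residual bound. Section~\ref{sec:end} states the limits of the analysis.

\section{Source--Interface Formulation}
\label{sec:frame}

\subsection{Mechanical source and trial spaces}

Consider $N$ unit masses with an injective spring-extension matrix $D$. Let
\[
K=D^TD,\qquad C=a_RI+b_RK,\qquad G(u)=\gamma D^T(Du)^{\circ3},
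\]
where $\gamma>0$, the cube is taken entrywise, and $a_R,b_R\ge0$ are not both zero. For a trial space $V\subset\R^N$ with orthogonal projector $\Pi_V$, the Galerkin model in the time $\tau=\Omega t$ is
\begin{equation}
\Pi_V\big[\Omega^2u''+Ku+\delta\big(\Omega Cu'+G(u)-F_0b\cos\tau\big)\big]=0,\qquad u(\tau)\in V,
\label{eq:model}
\end{equation}
with load vector $b$ and $F_0>0$. The full-order model has $V=\R^N$ and carries the subscript $N$. A \emph{response} is any $2\pi$-periodic solution. The equations of \cite{MH} have $\delta=1$. After scaling $u$ by $\sqrt\delta$, decreasing $\delta$ amounts to keeping the springs and multiplying damping by $\delta$ and load by $\delta^{3/2}$. This preserves the ratio of the nonlinear frequency shift to the linewidth.

We write $\hat u=\pi^{-1}\int_0^{2\pi}ue^{-i\tau}\dd\tau$ and $\norm u^2=\pi^{-1}\int_0^{2\pi}|u|^2\dd\tau$, and $\norm\cdot_1$ is the $H^1$ norm. Asymptotic statements refer to $\delta\to0$ with the other parameters and $V$ fixed. Constants in $O(\cdot)$, $\lesssim$, and the two-sided relation $\asymp$ are independent of $\delta$ and $\Omega$.

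Let $\phi_j$ be orthonormal modes with eigenvalues $\lambda_j=\omega_j^2$. The band $\mathcal I=[\Omega_a,\Omega_b]$ satisfies
\[
0<\Omega_a<\omega_1<\dots<\omega_M<\Omega_b<\omega_{M+1}.
\]
Each in-band mode is forced, and its sign is chosen so that $b_m=\phi_m^Tb>0$. Put $V_0=\operatorname{span}\{\phi_1,\dots,\phi_M\}$ and $K_V=\Pi_VK|_V$. We call $V$ \emph{admissible} if $V\supset V_0$ and no eigenvalue of $K_V$ equals $n^2\lambda_m$ for an integer $n\ge2$ and $m\le M$. We assume that $\R^N$ is admissible. For uniform chains this is proved in Sec.~\ref{sec:order}.

With $G_m=G(\phi_m)$, resonance $m$ has the parameters
\[
\alpha_m=\tfrac34\phi_m^TG_m>0,\quad c_m=\omega_m(a_R+b_R\lambda_m),\quad p_m=F_0b_m,\quad \mu_m=\alpha_mp_m^2/c_m^3 .
\]
Let the columns of $U$ be a basis of $V\cap V_0^\perp$. Set $R_V(\lambda)=U[U^T(K-\lambda)U]^{-1}U^T$, with $R_{V_0}=0$, and $\Delta R=R_N-R_V$. The trial space will enter the leading output error through two numbers per resonance,
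\begin{equation}
B_m=G_m^T\big[9\Delta R(\lambda_m)+\Delta R(9\lambda_m)\big]G_m,\qquad
P_m=G_m^T\Delta R(\lambda_m)b/b_m .
\label{eq:BP}
\end{equation}
They measure the omitted parts of the fifth-order backbone coefficient and of the amplitude-dependent load participation. Their evaluation takes two full-order linear solves.

\subsection{Nonlinear output interface}

Each coordinate $q_j=\phi_j^Tu$, $j\le M$, drives one channel. Omitting the channel index, its equation is
\begin{equation}
\mathcal Ly+h(y)=g\,\mathcal Sq,\qquad
\mathcal L=\Omega^2\partial_\tau^2+2\zeta_o\omega_o\Omega\,\partial_\tau+\omega_o^2,
\label{eq:readout}
\end{equation}
where $g\ne0$, $\zeta_o,\omega_o>0$, and $\mathcal S$ is a fixed delay in physical time. We assume that $h(0)=0$ and that the difference quotients of $h$ lie in $[0,2\kappa_o]$, with
\begin{equation}
\kappa_o<2\zeta_o(1+\zeta_o)\omega_o^2 .
\label{eq:slope}
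\end{equation}
The function $h$ is not scaled by $\delta$. Every linear channel qualifies. So do the cubic channels of \cite{MH} if their restoring laws are continued linearly beyond $|y_1|=0.47$ and $|y_2|=0.41$.

\begin{lemma}\label{lem:readout}
Equation~\eqref{eq:readout} has exactly one periodic solution, which is continuous in $(q,\Omega)$. For two inputs at the same frequency,
\begin{equation}
\norm{\Delta y}\lesssim\norm{\Delta q},\qquad
|\Delta\hat q|\lesssim|\Delta\hat y|+\norm{\Delta q^{\rm h}},
\label{eq:lip}
\end{equation}
where the superscript $\rm h$ removes the fundamental.
\end{lemma}

\begin{proof}
Let $c=2\zeta_o\omega_o$ and $m_o=\min_{\omega\in\R}|\omega_o^2+\kappa_o-\omega^2+ic\omega|$. With $t=\omega^2-\omega_o^2$, the squared modulus minus $\kappa_o^2$ is $t^2-2\kappa_ot+c^2\omega^2$. This is positive for $t\le0$. For $t>0$ it is at least $t(2c\omega_o+c^2-2\kappa_o)$, which is positive by \eqref{eq:slope}. Hence $m_o>\kappa_o$.

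Since $h(y)-\kappa_oy$ is $\kappa_o$-Lipschitz, the equation $y=(\mathcal L+\kappa_o)^{-1}[g\mathcal Sq-h(y)+\kappa_oy]$ defines a uniform contraction in $L^2$. This gives existence, uniqueness, continuity, and the first bound. Separating the harmonics in the difference of two equations gives
\[
(m_o-\kappa_o)\norm{\Delta y^{\rm h}}\le\kappa_o|\Delta\hat y|+|g|\norm{\Delta q^{\rm h}},\qquad
|\Delta\hat q|\lesssim|\Delta\hat y|+\norm{\Delta y^{\rm h}},
\]
and the second bound follows.
\end{proof}

The same estimate extends the error decomposition of \cite{MH}. Let any predicted output $y_V$ have the interface defect $r_o=\mathcal Ly_V+h(y_V)-g\mathcal Sq_V$, and let $\bar h(\tau)\in[0,2\kappa_o]$ be the secant slope of $h$ between $y_V$ and $y_N$. Subtraction gives the exact identity
\[
y_V-y_N=(\mathcal L+\bar h)^{-1}g\mathcal S(q_V-q_N)+(\mathcal L+\bar h)^{-1}r_o,
\qquad \norm{(\mathcal L+\bar h)^{-1}}\le\frac1{m_o-\kappa_o}.
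\]
Below we take $r_o=0$ to isolate the effect of reduction.

\subsection{Continuous-band validation metrics}

Collect the channel coefficients in vectors $\hat q,\hat y\in\mathbb C^M$. At each frequency, the superscripts $+$ and $-$ select the responses with the largest and smallest $|\hat q|$. These idealize upward and downward sweeps. Let $l^Tu$ be the observed displacement, with $l\notin V_0^\perp$. Define
\[
(E^\pm_{\rm out})^2=\frac{\int_{\mathcal I}|\hat y_V^\pm-\hat y_N^\pm|^2\dd\Omega}{\int_{\mathcal I}|\hat y_N^\pm|^2\dd\Omega},\qquad
(E^\pm_{\rm src})^2=\frac{\int_{\mathcal I}|l^T(\hat u_V^\pm-\hat u_N^\pm)|^2\dd\Omega}{\int_{\mathcal I}|l^T\hat u_N^\pm|^2\dd\Omega}.
\]
The all-branch error $E^{\rm all}_{\rm out}$ is defined like $E^+_{\rm out}$, with $|\hat y_V^+-\hat y_N^+|$ replaced by the Hausdorff distance between the two models' complete sets of output vectors. The ROM state fidelity is $F_\psi=|\hat q_V^H\hat q_N|^2/(|\hat q_V|^2|\hat q_N|^2)$.

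\section{Response Calculation}
\label{sec:resp}

\subsection{Localization of all responses}

An all-branch statement must exclude unnoticed solutions, including those near superharmonic resonances inside the band. Put
\[
\varrho=\frac{\delta}{\delta+\min_{m\le M}|\Omega-\omega_m|},\qquad\text{so that}\quad
\delta\lesssim\varrho\le1,\quad\int_{\mathcal I}\varrho^2\dd\Omega\lesssim\delta .
\]

\begin{lemma}\label{lem:local}
Let $V$ be admissible. Every response $u$ and its component $u_\perp$ orthogonal to $V_0$ satisfy
\begin{equation}
\norm u_1\lesssim\varrho,\qquad\norm{u_\perp}_1\lesssim\delta,\qquad
\hat u_\perp=\delta F_0R_V(\Omega^2)b+O(\delta^2+\delta\varrho^3).
\label{eq:apriori}
\end{equation}
There is $\varrho_0>0$ such that, where $\varrho\le\varrho_0$, each model has exactly one response and $\norm{q_N-q_V}_1\lesssim\delta\varrho$.
\end{lemma}

\begin{proof}
Test \eqref{eq:model} with $u'$ and with $u$. Because $G$ is a gradient and $u^TG(u)\ge0$,
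\[
\Omega\langle Cu',u'\rangle=-F_0\im b^T\hat u,\qquad
\langle Ku,u\rangle\le\Omega^2\norm{u'}^2+\delta F_0|b^T\hat u| .
\]
Since $|\hat u|\le\norm{u'}$, we obtain for every trial space
\begin{equation}
\norm u_1\lesssim1,\qquad\norm u_1^2\lesssim|\im b^T\hat u|+\delta^2 .
\label{eq:energy}
\end{equation}
The fundamental satisfies $\hat u=\mathcal Z\Pi_V(F_0b-\widehat{G(u)})$ with $\mathcal Z=\delta(K_V-\Omega^2+i\delta\Omega C_V)^{-1}$ and $C_V=a_RI+b_RK_V$. On $V\cap V_0^\perp$, the eigenvalues of $K_V$ are at least $\lambda_{M+1}$. Diagonalization therefore gives $|\mathcal Z|\lesssim\varrho$ and $|\im\mathcal Z|\lesssim\varrho^2$, so that
\[
\norm u_1^2\lesssim\varrho^2+\varrho\norm u_1^3 .
\]
For small $\varrho$ the last term is absorbed using \eqref{eq:energy}. For other $\varrho$, the first bound in \eqref{eq:apriori} is already contained in \eqref{eq:energy}.

In fixed neighborhoods of the $\omega_m$, admissibility makes $\Omega^2\partial_\tau^2+K_V$ uniformly invertible on periodic functions with values in $V\cap V_0^\perp$. Outside these neighborhoods, $\varrho\lesssim\delta$. In both cases $\norm{u_\perp}_1\lesssim\delta$. The fundamental equation then gives the formula for $\hat u_\perp$.

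The damped linear operator in \eqref{eq:model} has an inverse of norm $O(1/\delta)$ from $L^2$ to $H^1$, and the linear response is $O(\varrho)$. On a ball of radius $O(\varrho)$ containing all responses, the associated fixed-point map has Lipschitz constant $O(\varrho^2)$. For small $\varrho$ it is a contraction of that ball. Finally, the two models have the same linear equations on $V_0$, so
\[
\norm{q_N-q_V}_1\lesssim\varrho^2\norm{u_N-u_V}_1\lesssim\varrho^2\big(\norm{q_N-q_V}_1+\delta\big).
\]
Absorbing the first term completes the proof.
\end{proof}

\subsection{Resonant curves and fold displacement}

The remaining frequencies have bounded detuning $\sigma=(\Omega^2-\lambda_m)/\delta$ for some $m$. We fix $m$ and omit it from the scalar coefficients. The phase lag $\theta$ is a regular parameter along the whole resonance curve.

\begin{lemma}\label{lem:curve}
Let $V$ be admissible and fix a bounded range of $\sigma$. For small $\delta$, the responses in this range are exactly the points of one analytic curve
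\[
\hat q_m=A_V(\theta,\delta)e^{-i\theta},\qquad\sigma=\sigma_V(\theta,\delta),\qquad
u=\phi_m\re(\hat q_me^{i\tau})+O(\delta),
\]
with $\theta$ in a compact subset of $(0,\pi)$. At $\delta=0$, these functions are $A_0=(p/c)\sin\theta$ and $\sigma_0=c(\mu\sin^2\theta-\cot\theta)$. Moreover,
\begin{equation}
\begin{gathered}
A_N-A_V=-\tfrac34\delta PA_0^3+O(\delta^2),\qquad\sigma_N-\sigma_V=\delta s(\theta)+O(\delta^2),\\
s(\theta)=-\tfrac3{16}(B+8\alpha P)A_0^4+\tfrac32cPA_0^2\cot\theta .
\end{gathered}
\label{eq:shift}
\end{equation}
\end{lemma}

\begin{proof}
Write $u=\phi_mx+\delta w$, where $x=\re(ze^{i\tau})$ and $\phi_m^T\hat w=0$. On this complementary space, $\Omega^2\partial_\tau^2+K_V$ is uniformly invertible near $\omega_m$. The complementary equation is a contraction for $\delta w$ on any fixed $H^1$ ball, so by \eqref{eq:energy} it captures every response. Its solution $w_V(z,\sigma,\delta)$ is real analytic, including at $\delta=0$.

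At $\delta=0$, the $V_0$ component of $w_V$ does not depend on $V$. Since $x^3=\re(\frac34|z|^2ze^{i\tau}+\frac14z^3e^{3i\tau})$, the other component is $\re(w_1e^{i\tau}+w_3e^{3i\tau})$, with
\[
w_1=R_V(\lambda_m)\big(F_0b-\tfrac34|z|^2z\,G_m\big),\qquad
w_3=-\tfrac14z^3R_V(9\lambda_m)G_m .
\]
The remaining equation, divided by $\delta$, has the form
\begin{equation}
(\alpha|z|^2-\sigma+ic)z-p+\delta\Psi_V(z,\sigma,\delta)=0 .
\label{eq:bif}
\end{equation}
At $\delta=0$, only the fundamental of $\phi_m^TG'(\phi_mx)w=3x^2G_m^Tw$ makes $\Psi_V$ depend on $V$. The contribution of $w_1,w_3$ to it is $3G_m^T(\frac12|z|^2w_1+\frac14z^2\bar w_1+\frac14\bar z^2w_3)$. Thus
\begin{equation}
(\Psi_N-\Psi_V)\big|_{\delta=0}=\tfrac34pP(2|z|^2+z^2)-\tfrac3{16}B|z|^4z .
\label{eq:dPsi}
\end{equation}
Bounded solutions of \eqref{eq:bif} stay away from $z=0$. With $z=Ae^{-i\theta}$, the equation becomes
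\begin{equation}
cA=p\sin\theta-\delta\im(e^{i\theta}\Psi_V),\qquad
\sigma=\alpha A^2-\frac{p\cos\theta}A+\frac\delta A\re(e^{i\theta}\Psi_V).
\label{eq:polar}
\end{equation}
Hence $\sin\theta$ is bounded below, and the implicit function theorem gives a unique $(A,\sigma)$ for each $\theta$.

The product of \eqref{eq:dPsi} and $e^{i\theta}$ has imaginary part $\frac34cPA_0^3$ and real part $\frac94pPA_0^2\cos\theta-\frac3{16}BA_0^5$. The first equation in \eqref{eq:polar} gives $A_N-A_V$. The second gives
\[
s=-\tfrac34PA_0^3\Big(2\alpha A_0+\frac{p\cos\theta}{A_0^2}\Big)+\tfrac94pPA_0\cos\theta-\tfrac3{16}BA_0^4 ,
\]
which is \eqref{eq:shift} because $p\cos\theta=cA_0\cot\theta$.
\end{proof}

The limiting curve is the Duffing resonance curve \cite{NM}, with
\[
\sigma_0'=c\,(1+2\mu\sin^3\theta\cos\theta)/\sin^2\theta .
\]
Let $\mu_c=8/(3\sqrt3)$. For $\mu<\mu_c$ this derivative is positive, and for $\mu=\mu_c$ it has one double zero, at $2\pi/3$. For $\mu>\mu_c$, which we call the \emph{bistable} case, it has two simple zeros $\theta^+\in(\pi/2,2\pi/3)$ and $\theta^-\in(2\pi/3,\pi)$. These folds persist for small $\delta$, with three responses between them and one elsewhere.

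At a fold, $c\cot\theta=-2\alpha A_0^2\cos^2\theta$. A critical value is insensitive to first order to the motion of the critical point. The fold frequencies therefore satisfy
\begin{equation}
\Omega_N^\pm-\Omega_V^\pm=\frac{\delta^2s^\pm}{2\omega_m}+O(\delta^3),\qquad
s^\pm=-\tfrac3{16}A_0(\theta^\pm)^4\big[B+8\alpha P(1+2\cos^2\theta^\pm)\big].
\label{eq:fold}
\end{equation}
We call the interval between them a \emph{mismatch window}.

At $\delta=0$, the values $\alpha|z|^2$ in \eqref{eq:bif} solve a cubic whose roots sum to $2\sigma$. At a fold, the double solution $z_f$ and the remaining solution $z_r$ are consequently
\begin{equation}
z_f=A_0e^{-i\theta},\qquad z_r=\frac p{ic-c\cot\theta-\alpha A_0^2},\qquad
\alpha(|z_f|^2-|z_r|^2)=c\,\frac{4\cos^2\theta-1}{\sin2\theta}.
\label{eq:roots}
\end{equation}
The last quantity is positive at $\theta^+$ and negative at $\theta^-$. Distinct solutions have distinct moduli, and $A_0'(\theta^\pm)\neq0$, so their ordering by amplitude persists for small $\delta$. The largest response thus jumps only at the $+$ fold, and the smallest only at the $-$ fold.

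\section{Results}
\label{sec:results}

\subsection{Source and output convergence}

Let $Y_m(z)$ be the fundamental output of channel $m$ at $\Omega=\omega_m$ for the input $\re(ze^{i\tau})$. It is injective by \eqref{eq:lip}. For a linear channel it is multiplication by the transfer function. Put $W_m(z)=(l^T\phi_m)z$. Let $z_m^\pm(\sigma)$ be the solutions of \eqref{eq:bif} at $\delta=0$ with the largest and smallest modulus. For $X=Y$ or $W$, define
\[
Z^\pm_X=\sum_{m\le M}\frac1{2\omega_m}\int_\R|X_m(z_m^\pm(\sigma))|^2\dd\sigma,\qquad
J^\pm_X=\sum_{m:\,\mu_m>\mu_c}\frac{|s_m^\pm|}{2\omega_m}\,\big|X_m(z_{f,m}^\pm)-X_m(z_{r,m}^\pm)\big|^2 .
\]

\begin{theorem}\label{thm:main}
In parts (a)--(c), let $V$ be admissible.

\emph{(a)} If no $\mu_m$ equals $\mu_c$, then
\begin{gather*}
(E_{\rm out}^\pm)^2=\delta\,\frac{J_Y^\pm}{Z_Y^\pm}+o(\delta),\qquad
(E_{\rm out}^{\rm all})^2=\delta\,\frac{J_Y^++J_Y^-}{Z_Y^+}+o(\delta),\\
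(E_{\rm src}^\pm)^2=\frac\delta{Z_W^\pm}\Big[J_W^\pm+F_0^2\int_{\mathcal I}|l^T\Delta R(\Omega^2)b|^2\dd\Omega\Big]+o(\delta).
\end{gather*}
An output error whose displayed coefficient vanishes is $O(\delta)$. In particular, $E^{\rm all}_{\rm out}=O(\delta)$ if $B_m=P_m=0$ at every bistable resonance, and $E^{\rm all}_{\rm out}\asymp\delta^{1/2}$ otherwise.

\emph{(b)} If all $\mu_m<\mu_c$ and some $(B_m,P_m)\ne(0,0)$, all three output errors are $\asymp\delta$.

\emph{(c)} If $\max_m\mu_m=\mu_c$ and $s_m(2\pi/3)\ne0$ for some maximizing $m$, they are $\asymp\delta^{5/6}$.

\emph{(d)} If $V\not\supset V_0$, they are bounded away from zero.
\end{theorem}

\begin{proof}
Near $\omega_m$, use the variable $t=(\Omega-\omega_m)/\delta$, so that $\sigma\to2\omega_mt$. Lemmas~\ref{lem:readout} and \ref{lem:local} bound the outputs and displacements by a multiple of $(1+|t|)^{-1}$. By Lemma~\ref{lem:curve} and dominated convergence, the denominators of the squared errors are $\delta Z_X^\pm+o(\delta)$. The region $\varrho\le\varrho_0$ contributes $O(\delta^3)$ to each output numerator. It remains to treat bounded $\sigma$, where $\dd\Omega=\delta\dd\sigma/(2\Omega)$ and
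\[
\norm{q_N-q_V}_1\lesssim\delta+|\theta_N-\theta_V| .
\]

(a) On corresponding branches away from their folds, $\theta_N-\theta_V=O(\delta)$. Near a fold with critical value $\sigma_V^f$, the Morse lemma with a parameter writes the two merging branches as
\[
\theta_V=\Theta_V\big(\pm|\sigma-\sigma_V^f|^{1/2},\delta\big),
\]
where $\Theta_V$ is smooth and $\Theta_V(\cdot,0)$ is independent of $V$. Let $\nu=|\sigma_N^f-\sigma_V^f|=\delta|s^\pm|+O(\delta^2)$. Where both models have this pair of branches, at distance $t$ from the nearer fold,
\[
|\theta_N-\theta_V|\lesssim\delta+\sqrt{t+\nu}-\sqrt t,\qquad
\int_0^1(\sqrt{t+\nu}-\sqrt t)^2\dd t\le\nu^2\log(1+1/\nu).
\]
Outside the mismatch windows, an output numerator is therefore
\begin{equation}
O\Big(\delta^3+\delta\sum\nu^2\log(1+1/\nu)\Big)=O\big(\delta^3\log(1/\delta)\big).
\label{eq:off}
\end{equation}
For $E^\pm_{\rm out}$, only folds of the corresponding sign enter.

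Inside a window, both models have a response near $z_r$, and only one has responses near $z_f$. The Hausdorff distance and the error of the corresponding sweep tend uniformly to $|Y_m(z_f)-Y_m(z_r)|$. Multiplying its square by the width in \eqref{eq:fold} and summing gives $\delta^2J^\pm_Y+o(\delta^2)$. This proves the output formulas.

Since $Y_m$ is injective, a coefficient vanishes only if all its $s_m^\pm$ vanish. Then $\nu=O(\delta^2)$, the whole numerator is $O(\delta^3)$, and the error is $O(\delta)$. Because $\cos^2\theta^+<\frac14<\cos^2\theta^-$, the equalities $s^+=s^-=0$ are equivalent to $B=P=0$.

For the source error, \eqref{eq:apriori} gives
\begin{equation}
l^T(\hat u_N-\hat u_V)=\sum_{j\le M}l^T\phi_j\,(\hat q_{N,j}-\hat q_{V,j})+\delta F_0l^T\Delta R(\Omega^2)b+O(\delta^2+\delta\varrho^3).
\label{eq:src}
\end{equation}
By the preceding argument, the first term has squared $L^2(\mathcal I)$ norm $\delta^2J_W^\pm+o(\delta^2)$. Its $L^1$ norm is $o(\delta)$ by \eqref{eq:fold} and \eqref{eq:off}, so its product with the second term integrates to $o(\delta^2)$. The remainder has squared $L^2$ norm $O(\delta^3)$. The source formula follows.

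(b) The upper bound is contained in (a). At equal $\sigma$, Eq.~\eqref{eq:shift} gives
\[
e^{i\theta}(z_N-z_V)=-\delta\big[\tfrac34PA_0^3+(A_0'-iA_0)\,s/\sigma_0'\big]+O(\delta^2).
\]
The bracket vanishes identically only if $s\equiv0$ and $P=0$, that is, $B=P=0$. Otherwise $|z_N-z_V|\gtrsim\delta$ on a fixed interval of $\sigma$. Since $\phi_m^Tw_V$ is independent of $V$ at $\delta=0$, the nonfundamental part of $q_{N,m}-q_{V,m}$ is $O(\delta|z_N-z_V|+\delta^2)$. Hence \eqref{eq:lip} yields
\begin{equation}
|z_N-z_V|\lesssim|\hat y_N-\hat y_V|+\delta^2,
\label{eq:lower}
\end{equation}
and each numerator is $\gtrsim\delta^3$.

(c) At a critical resonance, $\sigma_0$ is increasing and $|\sigma_0-\sigma_c|\asymp|\theta-2\pi/3|^3$ near $2\pi/3$, where $\sigma_c=\sigma_0(2\pi/3)$. Every response of either model has $\sigma_0(\theta)=\sigma+O(\delta)$. Any two responses at equal $\sigma$ thus satisfy
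\[
|\theta_N-\theta_V|\lesssim\delta(\delta+|\sigma-\sigma_c|)^{-2/3}.
\]
The square of this bound has $\sigma$-integral $O(\delta^{5/3})$. Conversely, let $|\sigma-\sigma_c|\le\delta$. Then $\sigma_0(\theta_N)-\sigma_0(\theta_V)=-\delta s(2\pi/3)+o(\delta)$, while $\sigma_0'=O(\delta^{2/3})$ between the two angles. Hence $|\theta_N-\theta_V|\gtrsim\delta^{1/3}$. With \eqref{eq:lower}, each squared error is $\asymp\delta^{5/3}$.

(d) Let $\phi_m$ be the first mode not in $V$. On the part of $V$ orthogonal to the earlier modes, the Rayleigh quotient exceeds $\lambda_m$. Thus $\lambda_m$ is not an eigenvalue of $K_V$. For $|\sigma|\le1$, every ROM response has $\hat u=O(\delta)$, and \eqref{eq:energy} gives $\norm u_1=O(\delta^{1/2})$. The full-order output stays away from zero there, so each numerator is $\gtrsim\delta$.
\end{proof}

Whenever $E^\pm_{\rm out}=O(\delta)$ in part (a), adding the linear term $\delta F_0l^T\Delta R(\Omega^2)b$ to the ROM observation also gives $E^\pm_{\rm src}=O(\delta)$, by \eqref{eq:src}. This linear correction does not change the fold contribution $J_W^\pm$.

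\subsection{State fidelity and frequency sampling}

Near resonance $m$, the equation of another channel mode $j$ gives
\[
\frac{\hat q_j}{\hat q_m}=\frac\delta{\lambda_j-\lambda_m}\Big[\frac{b_j}{b_m}(\alpha_m|z|^2-\sigma+ic_m)-\tfrac34|z|^2\phi_j^TG_m\Big]+O(\delta^2),
\]
where we used \eqref{eq:bif} to eliminate $p_m/z$. In a mismatch window, the corresponding sweep compares $z_f$ with $z_r$. Substitution in the definition of $F_\psi$ gives
\begin{equation}
1-F_\psi=\delta^2\big(|z_f|^2-|z_r|^2\big)^2\sum_{j\le M,\,j\ne m}\Big[\frac{\alpha_mb_j/b_m-\frac34\phi_j^TG_m}{\lambda_j-\lambda_m}\Big]^2+o(\delta^2).
\label{eq:state}
\end{equation}
Fidelity thus tends to one even where the output error is of order one. The coefficient in \eqref{eq:state} is also independent of $V$. A better basis can narrow the window, but it does not reduce the leading state error inside it.

Now consider a uniform frequency grid with spacing $\Delta\Omega$ and a uniformly random offset, where $\delta^2\ll\Delta\Omega\le\delta$. It meets a window with probability $O(\delta^2/\Delta\Omega)\to0$. The expected Riemann sum of the squared error outside the windows equals the integral \eqref{eq:off}, and the sampled denominator is $\gtrsim\delta$. By Markov's inequality, under the hypotheses of Theorem~\ref{thm:main}(a), the sampled output error is at most $\delta\log(1/\delta)$ with probability tending to one. A grid that resolves every linewidth can therefore underestimate a true error of order $\delta^{1/2}$ by an unbounded factor.

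\subsection{Order selection across forcing and basis choice}
\label{sec:order}

A Galerkin solve is exact when its trial space contains the solution. Hence $B_m=P_m=0$ for any admissible space containing $R_N(\lambda_m)G_m$ and $R_N(9\lambda_m)G_m$. For the uniform chain, both directions reduce to one mode.

\begin{theorem}\label{thm:chain}
Consider the fixed--fixed chain with unit springs and $N\ge3M$.

\emph{(a)} Every modal space containing $V_0$ is admissible. If no $\mu_m$ equals $\mu_c$, such a space has $E_{\rm out}^{\rm all}=O(\delta)$ exactly when it contains $\phi_{3m}$ for every bistable $m$. Otherwise $E_{\rm out}^{\rm all}\asymp\delta^{1/2}$.

\emph{(b)} Take the parameters of \cite{MH}: $N=10$, $M=2$, $\gamma=0.5$, $a_R=b_R=0.01$, and a load on mass $3$. The second and first resonances become bistable at $F_c\approx0.0262$ and $F_c'\approx0.0359$, respectively. For $F_0\ne F_c'$, all three output errors have the orders in Table~\ref{tab:rates}. For $F_0>F_c'$, no admissible space of dimension below four, modal or otherwise, has $E_{\rm out}^{\rm all}=o(\delta^{1/2})$.
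\end{theorem}

\begin{table}[ht]
\centering
\caption{Continuous-band output error for the ten-mass chain as $\delta\to0$.}
\label{tab:rates}
\begin{tabular}{@{}lccc@{}}
\toprule
retained modes & $F_0<F_c$ & $F_0=F_c$ & $F_0>F_c$\\
\midrule
lowest $2$, $3$, $4$, or $5$ & $\asymp\delta$ & $\asymp\delta^{5/6}$ & $\asymp\delta^{1/2}$\\
$\{1,2,3,6\}$ & $O(\delta)$ & not treated & $O(\delta)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
(a) Each $\omega_j=2\sin[j\pi/(2N+2)]$ is the sum of a root of unity and its inverse. It is a nonzero algebraic integer with all conjugates in $(-2,2)$. If $\omega_j=n\omega_m$ with $n\ge2$, all conjugates of $\omega_m$ would have modulus below one. Their product is a nonzero integer, so this is impossible. Admissibility follows.

The entries of $D\phi_j$ are $\omega_j\sqrt{2/(N+1)}\cos[j\pi(n-\frac12)/(N+1)]$. The triple-angle formulas give, up to the signs of the modes,
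\[
G_m=\tfrac43\alpha_m\phi_m+\eta_m\phi_{3m},\quad
\alpha_m=\frac{9\gamma\lambda_m^2}{8(N+1)},\quad
\eta_m=\tfrac49\alpha_m\sqrt{t_m},\quad
t_m=\frac{\lambda_{3m}}{\lambda_m}=(3-\lambda_m)^2 .
\]
If $\phi_{3m}$ is retained, then $B_m=P_m=0$. If it is omitted, put $\Phi_m(x)=9/(x-\lambda_m)+1/(x-9\lambda_m)$. Then
\begin{equation}
B_m=\eta_m^2\Phi_m(\lambda_{3m})=\frac{\eta_m^2}{\lambda_m}\frac{10t_m-82}{(t_m-1)(t_m-9)},\qquad
8\alpha_mP_m=\frac{\eta_m^2}{\lambda_m}\frac{18\,\phi_{3m}^Tb/b_m}{\sqrt{t_m}\,(t_m-1)} .
\label{eq:chain}
\end{equation}
The algebraic integer $t_m$ cannot equal $41/5$, so $B_m\ne0$. Theorem~\ref{thm:main}(a) now applies.

(b) Here $(\lambda_1,\lambda_2,\lambda_3,\lambda_6)\approx(0.081014,0.317493,0.690279,2.284630)$. Also $\mu_1\approx1196.5F_0^2$ and $\mu_2\approx2244.4F_0^2$, which give the thresholds. If mode $6$ is omitted, then $\phi_6^Tb/b_2\approx-0.91899$ and \eqref{eq:chain} gives
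\[
B_2+8\alpha_2P_2(1+2\cos^2\theta)\approx\frac{\eta_2^2}{\lambda_2}\big[0.898-0.995(1+2\cos^2\theta)\big]<0
\]
for every $\theta$. Both folds, or the cusp, are therefore displaced. The table follows from Theorem~\ref{thm:main} and part (a).

Finally, let $V=V_0\oplus\operatorname{span}\{v\}$, with $v\perp V_0$, $|v|=1$, $v_j=\phi_j^Tv$, and $\Lambda=v^TKv\ge\lambda_3$. Then
\[
B_m=\eta_m^2\big[\Phi_m(\lambda_{3m})-v_{3m}^2\Phi_m(\Lambda)\big].
\]
Since $\Phi_1(\lambda_3)\approx-10.97$ is negative, $B_1=0$ requires $\Lambda<9\lambda_1$. From $\Lambda\ge\lambda_3+v_6^2(\lambda_6-\lambda_3)$ we obtain $v_6^2<0.025$. Also $\Phi_2(\Lambda)<9/(\lambda_3-\lambda_2)<25$. Thus $v_6^2\Phi_2(\Lambda)<0.63$, whereas $\Phi_2(\lambda_6)\approx2.83$. Hence $B_1$ and $B_2$ cannot both vanish.
\end{proof}

Three of the four forcing levels in \cite{MH} exceed both thresholds, and every modal basis tested there omits mode $6$. The theorem suggests a reason why adding modes $3$ and $4$ did not meet the tolerances at the strongest forcing.

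\subsection{A corrected model with one coordinate per resonance}

The dimension barrier in Theorem~\ref{thm:chain} belongs to Galerkin projection. It can be avoided by changing two linear coefficients per resonance. Start from $V=V_0$ and evaluate $s_m^\pm$ from \eqref{eq:BP} and \eqref{eq:fold} at the given $F_0$. For each bistable $m$, add $\delta^2(k_mq_m+d_mq_m')$ to the left side of the $m$th modal equation, where
\begin{equation}
d_m=\frac{s_m^+-s_m^-}{\tan\theta_m^+-\tan\theta_m^-},\qquad k_m=s_m^+-d_m\tan\theta_m^+ .
\label{eq:correct}
\end{equation}

\begin{theorem}\label{thm:correct}
For any structure of Sec.~\ref{sec:frame} with no $\mu_m$ equal to $\mu_c$, the corrected $M$-coordinate model has $E_{\rm out}^\pm=O(\delta)$ and $E_{\rm out}^{\rm all}=O(\delta)$.
\end{theorem}

\begin{proof}
The linear part remains diagonal and positively damped for small $\delta$, and its natural frequencies move by $O(\delta^2)$. The proof of Lemma~\ref{lem:local} therefore applies. Its last step acquires a forcing term $O(\delta^2\varrho)$, which contributes $O(\delta\varrho)$ as allowed.

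In Lemma~\ref{lem:curve}, the function $\Psi_V|_{\delta=0}$ gains $(k+id)z$. By \eqref{eq:polar}, the first-order changes in $A_V$ and $\sigma_V$ are $-\delta dA_0/c$ and $\delta[k-(d/c)(2\alpha A_0^2+c\cot\theta)]$. At a fold, $2\alpha A_0^2=-c/(\sin\theta\cos\theta)$, so the second change is $\delta(k+d\tan\theta^\pm)=\delta s^\pm$. Both fold detunings now agree with the full-order values to $O(\delta^2)$. The proof of Theorem~\ref{thm:main}(a) with $\nu=O(\delta^2)$ gives the result.
\end{proof}

For the bistable ten-mass chain, this improves the two-mode error from order $\delta^{1/2}$ to $O(\delta)$ without additional coordinates or snapshots.

\subsection{Residual validation at finite damping}

We complement the asymptotic results with an explicit bound for finite $\delta$. As in amplitude-controlled testing \cite{Abeloos}, we treat the load as an unknown and replace $\delta F_0\cos\tau$ by $\re(fe^{i\tau})$.

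Fix an extension limit $S$ and put $\kappa=\frac32\delta\gamma S^2$. Let $h_S(s)=\delta\gamma s^3$ for $|s|\le S$, continued along its tangents. Set $x=K^{1/2}u$, $Q=DK^{-1/2}$, and $\beta=K^{-1/2}b$, with modal components $\beta_j$. For $v=(x,f)$, normed by $\norm v^2=\norm x^2+|f|^2$, the full-order model with the law $h_S$ reads
\begin{equation}
Tv+\mathcal N(x)=0,\qquad\mathcal N(x)=Q^T[h_S(Qx)-\kappa Qx].
\label{eq:T}
\end{equation}
Here $T$ multiplies harmonic $n\ge0$ of mode $j$ by
\[
\ell_{jn}=1+\kappa-n^2\Omega^2/\lambda_j+in\delta\Omega(a_R/\lambda_j+b_R)
\]
and subtracts $\beta\re(fe^{i\tau})$. Since $Q^TQ=I$, the map $\mathcal N$ is $\kappa$-Lipschitz.

The fundamental block $T_1=[\diag(\ell_{j1}),-\beta]$ has rank $N$. Let $m_1$ be its smallest nonzero singular value and $e$ a unit vector in its kernel. Put $m_n=\min_j|\ell_{jn}|$ for $n\ne1$, and $\vartheta=\kappa/\min_nm_n$. We compare responses at equal values of the amplitude coordinate $\xi(v)=e^H(\hat x,f)$.

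\begin{theorem}\label{thm:cert}
If $\vartheta<1$, then \eqref{eq:T} has exactly one solution $v(\xi)$ for each $\xi\in\mathbb C$. These solutions include every full-order response with extensions at most $S$, at any load. Let $\tilde v$ be a smooth trial pair, such as a ROM response with its load. Let $\rho$ be its residual in \eqref{eq:T} and $\varepsilon_0=T^+\rho$, where $T^+$ is the pseudoinverse. Then $\varepsilon=\tilde v-v(\xi(\tilde v))$ satisfies
\begin{equation}
\frac{\norm{\varepsilon_0}}{1+\vartheta}\le\norm\varepsilon\le\frac{\norm{\varepsilon_0}}{1-\vartheta}.
\label{eq:cert}
\end{equation}
For any index $m$, with $\Gamma=\min_{j\ne m}|\ell_{j1}|$,
\begin{equation}
m_1\ge\Gamma|\beta_m|\big/\sqrt{\Gamma^2+|\beta|^2}.
\label{eq:margin}
\end{equation}
\end{theorem}

\begin{proof}
The operator $T$ is onto, with kernel $\mathbb Ce$ and $\norm{T^+}=1/\min_nm_n$. At prescribed $\xi$, Eq.~\eqref{eq:T} is equivalent to $v=\xi e-T^+\mathcal N(x)$, a contraction with constant $\vartheta$. Since $\varepsilon$ is orthogonal to the kernel,
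\[
\varepsilon=\varepsilon_0-T^+[\mathcal N(\tilde x)-\mathcal N(x)],
\]
which gives \eqref{eq:cert}. Next, $T_1T_1^H\succeq\Gamma^2(I-\phi_m\phi_m^T)+\beta\beta^T$. On a plane containing $\phi_m$ and $\beta$, the right side has determinant $\Gamma^2\beta_m^2$ and trace $\Gamma^2+|\beta|^2$. Its smaller eigenvalue is at least their ratio. On the orthogonal complement it equals $\Gamma^2I$. This proves \eqref{eq:margin}.
\end{proof}

Applying Cauchy--Schwarz over the harmonics in the identity for $\varepsilon$ bounds the pointwise extension error by $(\sum_nm_n^{-2})^{1/2}(\norm\rho+\kappa\norm\varepsilon)$. If the trial extensions stay below $S$ by this amount, the enclosed solution solves the original cubic model. The channel inputs have errors at most $\norm\varepsilon/\omega_j$, and the readout multiplies these by at most $|g|/(m_o-\kappa_o)$.

The bound \eqref{eq:margin} does not involve the resonant symbol $\ell_{m1}$, so it does not degenerate at folds or as the damping vanishes. For small $\delta$, a suitable $S=O(\varrho)$ covers all responses by Lemma~\ref{lem:local}. Near the resonances, $\min_nm_n\gtrsim1$ and $\kappa\lesssim\delta$. Elsewhere, $\min_nm_n\gtrsim\delta$ and $\kappa\lesssim\delta^3$. Thus $\vartheta=O(\delta)$, and \eqref{eq:cert} is asymptotically exact throughout the band.

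For the ten-mass chain at $\delta=1$, take $S=0.1$, so that $\kappa=0.0075$. With $t=n^2\Omega^2/\lambda_j$,
\[
|\ell_{jn}|^2\ge(1+\kappa-t)^2+4a_Rb_Rt\ge4a_Rb_R(1+\kappa-a_Rb_R)\ge0.02^2 .
\]
Hence $\vartheta\le0.375$ at every frequency, and the two sides of \eqref{eq:cert} differ by a factor of at most $2.2$. This estimate gives $\vartheta<1$ up to $S=0.16$. It does not reach the resonance peaks in \cite{MH}, where the linear estimate of the extension is already about $0.25$ at $F_0=0.02$.

\section{Concluding Remarks}
\label{sec:end}

We determined the continuous-band, all-branch error of Galerkin models of lightly damped cubic structures with dynamic readout. Above the bistability threshold, frequency windows of width $O(\delta^2)$ generically carry the leading output error. This yields the square-root law and explains how sampled validation and state fidelity can both miss it. The coefficients $B_m$ and $P_m$ decide whether a trial space avoids this loss. For the ten-mass chain with two bistable resonances, the least admissible Galerkin dimension that does so is four. The correction \eqref{eq:correct} achieves the same order with two coordinates.

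Theorems~\ref{thm:main}--\ref{thm:correct} are asymptotic, and we have not shown that $\delta=1$ lies within their range of accuracy. They do not certify the numerical values in \cite{MH}. We have not determined stability, the branch reached from rest, or motions without the drive period. Exact internal resonances and readout slopes beyond \eqref{eq:slope} also require separate analysis. Validated continuation \cite{BrH} of the folds would be a natural way to test the predicted windows at finite damping.

\begin{thebibliography}{99}\small
\bibitem{NM} A. H. Nayfeh and D. T. Mook, \emph{Nonlinear Oscillations}, Wiley, 1979.
\bibitem{MH} K. T. Mahmood and M. A. Hasan, Phase-sensitive validation of reduced-order nonlinear mechanical models with dynamic readout, arXiv:2610.32124, 2026.
\bibitem{Touze} C. Touz\'e, A. Vizzaccaro, and O. Thomas, Model order reduction methods for geometrically nonlinear structures: a review of nonlinear techniques, \emph{Nonlinear Dyn.} 105, 1141--1190, 2021.
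\bibitem{BH} T. Breunung and G. Haller, Explicit backbone curves from spectral submanifolds of forced-damped nonlinear mechanical systems, arXiv:1709.05947, 2017.
\bibitem{BuzaH} G. Buza and G. Haller, Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations, arXiv:2607.10675, 2026.
\bibitem{BJH} G. Buza, S. Jain, and G. Haller, Using spectral submanifolds for optimal mode selection in model reduction, arXiv:2009.04232, 2020.
\bibitem{CS} D. Chelidze and D. L. Stein, Spectral filtering of amplitude-dependent directions in free-decay model reduction, arXiv:2612.13941, 2026.
\bibitem{FIK} S. Flach, M. V. Ivanchenko, and O. I. Kanakov, $q$-Breathers in Fermi--Pasta--Ulam chains: existence, localization and stability, arXiv:nlin/0508039, 2005.
\bibitem{Urabe} M. Urabe, Galerkin's procedure for nonlinear periodic systems, \emph{Arch. Ration. Mech. Anal.} 20, 120--152, 1965.
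\bibitem{WK} L. Woiwode and M. Krack, Are Chebyshev-based stability analysis and Urabe's error bound useful features for Harmonic Balance?, arXiv:2303.16802, 2023.
\bibitem{BRR} F. Brezzi, J. Rappaz, and P.-A. Raviart, Finite dimensional approximation of nonlinear problems. Part II: Limit points, \emph{Numer. Math.} 37, 1--28, 1981.
\bibitem{BrH} M. Breden and O. H\'enot, Efficient rigorous continuation via Chebyshev series expansion I, arXiv:2609.22689, 2026.
\bibitem{Zames} G. Zames, On the input-output stability of time-varying nonlinear feedback systems, Part II, \emph{IEEE Trans. Automat. Control} 11, 465--476, 1966.
\bibitem{BCMS} A. R. Bergen, L. O. Chua, A. I. Mees, and E. W. Szeto, Error bounds for general describing function problems, Memorandum UCB/ERL M81/55, University of California, Berkeley, 1981.
\bibitem{Abeloos} G. Abeloos, \emph{Control-based methods for the identification of nonlinear structures}, PhD thesis, University of Li\`ege, 2022.
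\end{thebibliography}

\end{document}
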